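\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\renewcommand\thesection{\arabic{section}}
\renewcommand\thesubsection{\thesection.\arabic{subsection}}

\title{Lorentz Gauge Theory of Gravity in the Field of the Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Lorentz gauge theory (LGT) fermionic spin is a source of gravity, with a dimensionless coupling $g$. A study of electron-positron scattering has given the limit $g/e<0.006$. In this article we show that top quark loops give unpolarized matter a charge under the same interaction, about $-0.3$ per neutron. The whole Sun is then a coherent source, and spins that orbit it precess. We assume a massless graviton, minimal coupling at the Planck scale, and a weak field in the solar system. With the Feynman rules of the collider study, published comagnetometer data then give $g/e<4\times10^{-28}$. This is 25 orders of magnitude below the collider limit and four below what follows from the best search for spin-spin forces. We also show that those rules depend on the gauge, and we classify their scale-free gauge invariant completions. The ambiguity is a single factor, common to the solar and collider signals. In every completion the relative corrections to $e^-+e^+\rightarrow\mu^-+\mu^+$ and $e^-+e^+\rightarrow e^-+e^+$ are therefore at most of order $10^{-54}$.
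\end{abstract}

\maketitle

\section{Introduction}

Attempts to describe gravity as a gauge theory go back to Utiyama and Kibble \cite{Utiyama}. LGT \cite{Borzou2016,Borzou2018} is one of them. Its dynamical field is the spin connection, its action has the Yang-Mills form, and its coupling $g$ is dimensionless. Newton's constant is proportional to $g\delta^2$, where $\delta$ is a length of the Planck scale, but the gravity generated by spin is not suppressed by $\delta$. Borzou, Cleaver and Mirza \cite{BCM} calculated its effects in electron-positron colliders. From a $\chi^2$ estimate for 2 fb$^{-1}$ at 50 GeV they found that $r\equiv g/e$ is below $0.014$ in muon pair production and below $0.006$ in Bhabha scattering. We know of no later limit on $g$.

A massless field can also be looked for at long distances. Experiments with polarized matter have long been used to constrain a propagating connection \cite{Neville} and background torsion \cite{KRT}. The most sensitive search for a long-range spin-spin force uses the polarized electrons of the Earth as its source \cite{Hunter} and was improved this year \cite{Clayburn}. We will see that it implies $r\lesssim10^{-23}$, and this is the limit we set out to improve. The bounds on light Proca fields that come from their enhanced longitudinal mode \cite{Proca} do not carry over, since the LGT propagator has no term in the inverse mass.

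Only a minute fraction of the particles in a natural body are polarized. Much is gained if all of them can be used, and we show that electroweak corrections make this possible. Two known ideas enter. The mixing of axial into vector currents by the top Yukawa coupling is familiar from dark matter scattering \cite{Crivellin,DEramo}, and the same anomalous dimensions govern axion couplings \cite{Bauer}. The Sun has been used as a source for bosons that are assumed to have both vector and axial couplings \cite{Heckel,Wu}. What we add is the vector charge that follows from the LGT vertex, its relation to the collider signal, and the resulting limit on $g$. Other routes to unpolarized sources have been considered before, through two-boson exchange \cite{Aldaihan} and through a proposed direct coupling of Lorentz gauge bosons to fermion number \cite{Cahill}.

Our conventions are $\hbar=c=1$, signature $(+,-,-,-)$ and $e=0.303$. Distances are denoted by $R$. As in \cite{BCM}, we keep the exchange of one graviton and drop terms suppressed by $\delta$. The main limit rests on three assumptions, which are examined in section \ref{validSec}.
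\begin{enumerate}
\item[(i)] The renormalized propagator has its pole at $q^2=0$, as the propagator of \cite{BCM} does.
\item[(ii)] At the Planck mass $\Lambda$ the connection couples to matter only through the minimal vertex of \cite{BCM}. Below $\Lambda$ matter is described by the standard model.
\item[(iii)] The connection is a weak field in the solar system, and other sources do not accidentally cancel the field that we calculate.
\end{enumerate}

Section \ref{LGTsec} reduces the Feynman rules to the exchange of one axial field. The collider processes are revisited in section \ref{colliderSec}, and the polarized Earth is treated in section \ref{earthSec}. In section \ref{sunSec} we derive the charge of unpolarized matter and then the limit from the Sun. Section \ref{conclusionSec} contains our conclusions.

\section{Lorentz gauge theory and its axial field}
\label{LGTsec}

The action of LGT consists of a Yang-Mills term for the spin connection $A_{ij\mu}$, the standard model, and a multiplier term that ties the tetrad to the connection. In \cite{BCM} spin-generated gravity is isolated by dropping the multiplier and holding the tetrad fixed. We take the resulting Feynman rules as the definition of this interaction.\footnote{If vanishing torsion were imposed as an exact constraint, the field $b_\mu$ below would vanish in its gauge invariant form. There would then be no such interaction, in colliders or elsewhere.} The fermion vertex is
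\begin{equation}
\frac g2\left(\gamma^\mu S^{mn}+S^{mn}\gamma^\mu\right)=\frac g2\gamma^{[\mu}\gamma^m\gamma^{n]},\qquad S^{mn}=\frac14[\gamma^m,\gamma^n],
\end{equation}
where the antisymmetrization has unit weight. In a general covariant gauge the propagator is
\begin{equation}
\langle A_{ij\mu}A_{mn\nu}\rangle=-\frac{i}{2q^2}\left(\eta_{mi}\eta_{nj}-\eta_{mj}\eta_{ni}\right)\Pi_{\mu\nu},\qquad \Pi=P^T+\xi P^L,
\end{equation}
with $P^L_{\mu\nu}=q_\mu q_\nu/q^2$ and $P^T=\eta-P^L$. The choice in \cite{BCM} is $\xi=1$.

We fix the sign of the Levi-Civita symbol by $\gamma^{[\mu}\gamma^m\gamma^{n]}=i\epsilon^{\rho\mu mn}\gamma_\rho\gamma_5$. The vertex is then equivalent to
\begin{equation}
\label{axial}
{\cal L}_{\rm int}=b_\rho j^\rho,\qquad j^\rho=\sum_\psi\bar\psi\gamma^\rho\gamma_5\psi,\qquad b^\rho=\frac g2\epsilon^{\rho\mu mn}A_{mn\mu},
\end{equation}
which is the usual coupling of fermions to axial torsion. Using $\epsilon^{\rho\mu ij}\epsilon^{\sigma\nu}{}_{ij}=-2(\eta^{\rho\sigma}\eta^{\mu\nu}-\eta^{\rho\nu}\eta^{\mu\sigma})$,
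\begin{equation}
\label{bprop}
\langle b_\rho b_\sigma\rangle=\frac{ig^2}{2q^2}\left(\eta_{\rho\sigma}\Pi^\mu{}_\mu-\Pi_{\rho\sigma}\right)
=\frac{3ig^2}{2q^2}\left(\zeta P^T_{\rho\sigma}+P^L_{\rho\sigma}\right),
\end{equation}
where $\zeta=(2+\xi)/3$.

The gauge parameter multiplies the transverse projector, so it does not drop out between conserved axial currents. The reason is that the spin current $\epsilon^{\rho\mu mn}j_\rho$ is not conserved by itself. Gauge invariance returns once the tetrad is allowed to rotate with the connection. Appendix A shows that every linear, covariant, parity conserving and scale-free way of doing this leads again to the last expression in \eqref{bprop}, with
\begin{equation}
\label{zetaf}
\zeta=\frac23f^2\geq0
\end{equation}
for some real constant $f$. We therefore leave $\zeta$ free. The rules of \cite{BCM} are recovered at $\zeta=1$.

The field of a classical source is $b_\rho=i\langle b_\rho b_\sigma\rangle j^\sigma$. For a static source this reads
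\begin{equation}
\label{static}
-\nabla^2b^0=\frac32\zeta g^2j^0,\qquad -\nabla^2\mathbf b=\frac32g^2\left(\zeta\,\mathbf j_T+\mathbf j_L\right),
\end{equation}
where $\mathbf j_T$ and $\mathbf j_L$ are the divergence-free and curl-free parts of $\mathbf j$. A fermion that enters $j^\rho$ with axial coefficient $a$ and moves with a small velocity $\mathbf v$ has the spin-dependent energy
\begin{equation}
\label{spinH}
V=a\,\boldsymbol\sigma\cdot\left(\mathbf b-b^0\mathbf v\right).
\end{equation}
The bracket is the spatial part of $b^\mu$ in the rest frame of the fermion.

\section{LGT corrections to $e^-+e^+\rightarrow\mu^-+\mu^+$ and $e^-+e^+\rightarrow e^-+e^+$}
\label{colliderSec}

As in \cite{BCM} we neglect the lepton masses and the $Z$ boson. The axial currents are then conserved and $P^L$ does not contribute. In each channel, photon and graviton exchange add up to
\begin{equation}
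i{\cal M}=\frac{ie^2}{q^2}\left(\gamma^\mu\otimes\gamma_\mu-z\,\gamma^\mu\gamma_5\otimes\gamma_\mu\gamma_5\right),\qquad z\equiv\frac32\zeta r^2,
\end{equation}
with the external spinors understood. A QED helicity amplitude is thus multiplied by $1-z$ if the two fermion lines have the same chirality and by $1+z$ otherwise. In terms of the scattering angle and the Mandelstam variables,
\begin{align}
\label{mumu}
\frac{d\sigma_{\mu\mu}}{d\Omega}&=\frac{\alpha^2}{8s}\left[(1-z)^2(1+\cos\theta)^2+(1+z)^2(1-\cos\theta)^2\right],\\
\frac{d\sigma_{ee}}{d\Omega}&=\frac{\alpha^2}{2s}\left[(1-z)^2u^2\left(\frac1s+\frac1t\right)^2+(1+z)^2\left(\frac{t^2}{s^2}+\frac{s^2}{t^2}\right)\right].
\end{align}
At $\zeta=1$ this reproduces the factors $2e^2\pm3g^2$ in the T-channel amplitudes of \cite{BCM}, which checks our normalization. The muon cross section printed there is equation \eqref{mumu} with half our value of $z$, whereas crossing symmetry requires the same $z$ in both channels.

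For both processes and at every angle,
\begin{equation}
\label{relative}
\left|\frac{d\sigma}{d\sigma_{\rm QED}}-1\right|\leq2|z|+z^2.
\end{equation}
The quantity that a collider constrains is therefore $\zeta g^2$.

\section{LGT corrections to spin precession near the Earth}
\label{earthSec}

The geomagnetic field polarizes some of the electrons in the mantle and crust. For a potential $-g_A^eg_A^n\,\boldsymbol\sigma_e\cdot\boldsymbol\sigma_n/(4\pi R)$ between these electrons and laboratory neutrons, reference \cite{Clayburn} finds $|g_A^eg_A^n|\leq3.0\times10^{-48}$. At $\zeta=1$, equations \eqref{static} and \eqref{spinH} give a potential of this form with $|g_A^eg_A^n|=\frac32g^2a_ea_n$. At tree level $a_e=1$, and $a_n$ is the quark spin fraction $\Delta\Sigma$ of the nucleon, which lies between $0.26$ and $0.36$ \cite{COMPASS}. Hence
\begin{equation}
\label{earth1}
g^2<7.7\times10^{-48},\qquad r<9.2\times10^{-24}\qquad(\zeta=1).
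\end{equation}

For other values of $\zeta$ the potential has a different tensor structure. The limit can still be transferred if the geomagnetic field is approximated by a dipole $\mathbf m$ and the susceptibility is spherically symmetric. In that case
\begin{equation}
\mathbf j=U(R)\left[3(\mathbf m\cdot\hat{\mathbf R})\hat{\mathbf R}-\mathbf m\right]=3\nabla(\mathbf m\cdot\nabla\chi)-\mathbf m\nabla^2\chi,
\end{equation}
where $U$ is supported in the mantle and crust, and $\chi(R)$ is the solution of $\chi''-\chi'/R=U$ that vanishes outside the Earth. In the core $\chi$ is a linear function of $R^2$, so it is regular. Taking the divergence shows that $\mathbf j_L=2\nabla(\mathbf m\cdot\nabla\chi)$. With $\Psi=-\nabla^{-2}\chi$,
\begin{equation}
-\nabla^{-2}\mathbf j_L=2\nabla(\mathbf m\cdot\nabla\Psi),\qquad
-\nabla^{-2}\mathbf j_T=\nabla(\mathbf m\cdot\nabla\Psi)+\mathbf m\chi .
\end{equation}
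Since $\chi=0$ in the laboratory, the field there is $(2+\zeta)/3$ times its value at $\zeta=1$, whatever the profile $U$. By equation \eqref{zetaf} this factor is at least $2/3$. In the dipole approximation every completion therefore obeys
\begin{equation}
\label{earth2}
r<1.2\times10^{-23}.
\end{equation}
This includes $\zeta=0$, where the collider signal vanishes. The corrections of the next section increase $a_ea_n$, so they only strengthen this limit.

\section{The Sun as a Source of the Axial Field}
\label{sunSec}

At tree level an unpolarized body has $j^\rho=0$. This is a consequence of parity, which the weak interactions violate. We first work out the couplings of $b_\mu$ at low energies and then calculate the field of the Sun.

\subsection{Electroweak Corrections and Feynman Rules for Unpolarized Matter}

Above the weak scale, the currents that mix with $j^\mu$ are those of the chiral multiplets $F=Q,u,d,L,e$ and that of the Higgs doublet,
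\begin{equation}
{\cal L}_{\rm int}=b_\mu\Big[\sum_Fc_F\bar F\gamma^\mu F+h\left(H^\dagger iD^\mu H+\text{h.c.}\right)\Big].
\end{equation}
By assumption (ii), at the scale $\Lambda$ we have $c_F=1$ for right-handed fields, $c_F=-1$ for left-handed fields, and $h=0$. Graviton loops are suppressed by $g^2$, so $b_\mu$ can be treated as an external field. We keep the top Yukawa coupling $y_t$ and the gauge couplings, and work to leading logarithmic accuracy in $\ell=\ln(\Lambda/\mu)$.

The Yukawa term $\bar Q_3\tilde Ht_R$ violates the charge that $b_\mu$ couples to by
\begin{equation}
w=c_{t_R}-c_{Q_3}-h,\qquad w(\Lambda)=2 .
\end{equation}
Its effect is easily found. A constant $b_\mu$ shifts the momentum of a field of charge $c$ from $p$ to $p+cb$. A self-energy loop of that field depends instead on $p+c'b$, where $c'$ is the total charge of the internal lines. If the loop adds $dZ$ to the kinetic term, the charge changes by $(c'-c)\,dZ$. For $(Q_3,t_R,H)$ the Yukawa loops have $c'-c=(w,-w,w)$ and the standard values $dZ=(1,2,6)\,dI$, where $dI=y_t^2\,d\ell/16\pi^2$. Therefore
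\begin{equation}
\label{RG}
dc_{Q_3}=w\,dI,\qquad dc_{t_R}=-2w\,dI,\qquad dh=6w\,dI,
\end{equation}
in agreement with \cite{Bauer}. It follows that $dw=-9w\,dI$ and
\begin{equation}
\label{h0}
h=\frac43\left(1-e^{-9I}\right).
\end{equation}

Gauge boson self-energy loops have $c'=c$ and do not contribute. The gauge couplings enter at two loops through the anomaly. They raise each left-handed $c_F$, and lower each right-handed one, by the sum of three terms: $k_3$ if $F$ is colored, $k_2$ if it is a weak doublet, and $Y_F^2k_1$, where $Y_F$ is its hypercharge. Appendix B includes these terms and finds, at $\mu=m_t$,
\begin{equation}
\label{numbers}
0.60<h<0.66,\qquad 0<k_3<0.049,\qquad 0<k_2<0.0091,\qquad 0<k_1<0.0055 .
\end{equation}

When the Higgs field condenses, $h$ mixes $b_\mu$ with the $Z$ boson. The mixing is removed by shifting the hypercharge field by a multiple of $b_\mu$ so that $H$ becomes neutral. This replaces $c_F$ by $c_F-2hY_F$, which is $c_F+2hT_3$ up to a multiple of the electric charge. Kinetic mixing with the hypercharge field, whether from this shift or from loops, also adds only a multiple of the electric charge at $q^2\ll m_Z^2$. Such multiples cancel in neutral matter and do not affect axial couplings, so we drop them. The low energy current is then $j^\mu=\sum\bar\psi\gamma^\mu(q_\psi+a_\psi\gamma_5)\psi$, where $q_\psi$ and $a_\psi$ are half the sum and half the difference of the right-handed and left-handed charges. The vector couplings are
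\begin{equation}
q_u=\frac{h+k_2}2-\frac{5k_1}{24},\qquad
q_d=\frac{-h+k_2}2-\frac{k_1}{24},\qquad
q_e=\frac{-h+k_2}2-\frac{3k_1}{8}.
\end{equation}
For an axion $b_\mu$ would be a gradient and these couplings could be rotated away. Here they are physical.

The vector currents are conserved by QCD and QED. Their charges do not run further, and they add in bound states without any hadronic matrix element. For a neutron and a hydrogen atom,
\begin{equation}
\label{charges}
q_n=-\frac h2+\frac32k_2-\frac7{24}k_1<-0.286,\qquad
q_{\rm H}=2k_2-\frac56k_1<0.0182 .
\end{equation}
The long running from the Planck scale has compensated for the loop factor.

The axial coupling of the electron is $a_e=1+\frac h2-\frac12k_2-\frac58k_1>1.29$. Those of the light quarks are $a_u=a_0-\frac h2$ and $a_d=a_s=a_0+\frac h2$, up to terms below $10^{-3}$. Appendix B gives $a_0>0.85$ at $\mu^2=3$ GeV$^2$. In terms of the spin fractions of the proton,
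\begin{equation}
a_{n,p}=a_0\Delta\Sigma+\frac h2\left[\pm(\Delta u-\Delta d)+\Delta s\right].
\end{equation}
With $\Delta u-\Delta d=1.27$, $\Delta\Sigma\geq0.26$ and $\Delta s\geq-0.11$ \cite{COMPASS},
\begin{equation}
\label{anap}
a_n>0.56,\qquad a_p>-0.24 .
\end{equation}

\subsection{Computation of the Limit}

The Sun contains $N_\odot=1.19\times10^{57}$ nucleons. Let $x$ be the fraction that are neutrons. The protosolar hydrogen mass fraction, $0.715$ \cite{Asplund}, corresponds to $x=0.14$. Burning hydrogen for $4.5$ Gyr at no less than $70\%$ of the present luminosity has added more than $0.01$. Thus $x>0.15$, and the mean charge per nucleon is
\begin{equation}
\label{qbar}
\bar q=xq_n+(1-x)q_{\rm H}<-0.027 .
\end{equation}
By equation \eqref{static} the field outside the Sun is
\begin{equation}
\label{sunfield}
b^0=\frac{3\zeta g^2}{8\pi}\frac{\bar qN_\odot}{R}.
\end{equation}
A static charge density is a transverse current. This is why the Sun probes the same combination $\zeta g^2$ as a collider.

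The Earth moves through this field with $v=9.94\times10^{-5}$ at $1/R=1.319\times10^{-18}$ eV. According to equation \eqref{spinH}, laboratory spins precess about the orbital velocity in an effective field of magnitude
\begin{equation}
\label{signal}
|b^0|v=1.86\times10^{34}\,|\zeta\bar q|\,g^2\ \text{eV}.
\end{equation}
The rotation of the Earth turns this into a daily modulation, as was exploited in \cite{Heckel,Wu}.

Allmendinger et al.\ \cite{Allmendinger} searched for such a modulation in the combination $\omega_{\rm He}-\gamma\,\omega_{\rm Xe}$ of the $^3$He and $^{129}$Xe precession frequencies, where $\gamma=2.754$ is the ratio of the gyromagnetic ratios. They write the energy as $-\tilde{\mathbf b}\cdot\boldsymbol\sigma$. With each nuclear spin assigned entirely to one neutron, their limit on the equatorial component is
\begin{equation}
\label{data}
\tilde b_\perp<1.3\times10^{-24}\ \text{eV}\qquad(95\%\ \text{CL}).
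\end{equation}
For general nuclear couplings, the vector constrained in this way is $\tilde{\mathbf b}=\kappa\,b^0\mathbf v$ with $\kappa=(\gamma a_{\rm Xe}-a_{\rm He})/(\gamma-1)$. We use the neutron spin fractions quoted in \cite{Allmendinger}, and we allow any part of the remaining xenon spin to be carried by protons. That is, $a_{\rm He}=0.87a_n$ and $a_{\rm Xe}=0.75a_n+p\,a_p$ with $0\leq p\leq0.25$. Equation \eqref{anap} gives
\begin{equation}
\label{kappa}
\kappa=0.68a_n+1.57p\,a_p>0.28 .
\end{equation}

The data were taken over about ten days in March 2012 \cite{Allmendinger,Wu}, during which $\mathbf v$ stayed within about $5^\circ$ of a fixed direction. Since $\mathbf v$ lies in the ecliptic, its equatorial component is at least $v\cos23.4^\circ$. A factor $0.9$ covers both effects. Equations \eqref{signal} and \eqref{data} then yield
\begin{equation}
\label{master}
|\zeta\kappa\bar q|\,g^2<7.8\times10^{-59}.
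\end{equation}
As a check, in the normalization of \cite{Wu} this is $|g_V^Ng_A^n|<5.9\times10^{-59}$ at infinite range. It is consistent with the value $7.1\times10^{-59}$ obtained there from the same data for ranges above $10^{12}$ m.

Inserting \eqref{qbar} and \eqref{kappa}, we find
\begin{equation}
\label{main}
|\zeta|\,g^2<1.1\times10^{-56},
\end{equation}
or $\sqrt{|\zeta|}\,r<3.5\times10^{-28}$. Each theoretical input has been taken at the unfavorable end of its range. Rounding upward, the limit for the Feynman rules of \cite{BCM} is
\begin{equation}
\label{mainr}
r<4\times10^{-28}.
\end{equation}

Equation \eqref{main} also gives $|z|<2\times10^{-55}$ for every $\zeta$. The relative corrections \eqref{relative} to the collider cross sections are then below $4\times10^{-55}$. Using the corrected lepton couplings in section \ref{colliderSec} changes this number only by a factor of order one.

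\subsection{Range of Validity}
\label{validSec}

Assumption (i) is essential. Fermion loops also generate a term $b_\mu b^\mu$, as is known from propagating torsion \cite{Belyaev}, and a massless propagator requires a counterterm to cancel it. Without this cancellation the range would be of order $(g\times246\ \text{GeV})^{-1}$. That is about $0.05$ AU at the limit \eqref{mainr} and about 300 km at the limit \eqref{earth1}, so neither would hold as stated. A theory with such a mass has a different propagator from that of \cite{BCM}, and we make no claim about it.

The scale in assumption (ii) matters little. If the minimal vertex is imposed at $\Lambda=1$ TeV, the same steps give $h\simeq0.10$, $|\bar q|>0.005$ and $\kappa>0.18$, so that $\sqrt{|\zeta|}\,r<10^{-27}$. If non-minimal couplings to the same currents are added, equation \eqref{master} still holds. At $\zeta=1$ it remains stronger than \eqref{earth1} unless they are tuned to make $|\kappa\bar q|<10^{-11}$.

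Assumption (iii) concerns the self-interactions of gravitons, whose relative size is $gR|A|$. With the rules of \cite{BCM} the solar field is $A_{abc}=\phi\,\epsilon_{abc}$ for spatial indices, with $|b^0|=3g|\phi|$. Outside the Sun,
\begin{equation}
gR|\phi|=\frac{g^2|\bar q|N_\odot}{8\pi}.
\end{equation}
This is below $0.014$ at the limit \eqref{master}, so the calculation is self-consistent. It reaches unity at $r\simeq3\times10^{-27}$. For larger $r$ the solar system has no weak-field solution, because such a solution would be given by \eqref{sunfield}, which is then not weak. The connection would somewhere be as strong as $1/R$, as it is near a black hole. In contrast, the Schwarzschild field on which LGT relies for the classical tests has $GM/R\lesssim2\times10^{-6}$. These larger couplings are excluded by assumption (iii) itself. We have not calculated the comagnetometer signal in that nonlinear regime. Nor have we used the field of other stars, which is essentially uniform over the solar system.

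Finally, the frequency shift model used in \cite{Allmendinger} has been questioned \cite{Romalis}, so an independent measurement is useful. For a potential $g_A^eg_V^N\boldsymbol\sigma\cdot\mathbf v/(4\pi R)$ between electrons and solar nucleons, the spin pendulum of \cite{Heckel} gives $|g_A^eg_V^N|<1.2\times10^{-56}$. In LGT this product is $\frac32|\zeta\bar q|a_eg^2$, so that $\sqrt{|\zeta|}\,r<1.6\times10^{-27}$. This limit needs no nuclear or hadronic matrix element, although it lies near the edge of the weak-field regime.

\section{Conclusions}
\label{conclusionSec}

The spin-generated gravity of LGT acts on matter through a single axial field. We have shown that the transverse part of its propagator is fixed only up to a factor $\zeta$, which is non-negative in the gauge invariant completions of appendix A. The polarized electrons of the Earth, in the dipole approximation, give $r<1.2\times10^{-23}$ in all of them.

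Our main result comes from unpolarized matter. The top Yukawa coupling mixes the axial field with the $Z$ boson and gives each neutron a charge of about $-0.3$, so that the Sun becomes a coherent source. Under assumptions (i)--(iii), existing comagnetometer data require $\sqrt{|\zeta|}\,r<4\times10^{-28}$. For the Feynman rules of \cite{BCM} this improves the collider limit by 25 orders of magnitude, and the limit from spin-spin forces by four. Since the Sun and colliders probe the same combination $\zeta g^2$, the same assumptions leave no observable LGT signal in muon pair production or Bhabha scattering.

\section*{Appendix A: Gauge Invariant Completions of the Vertex}
\renewcommand{\theequation}{A.\arabic{equation}} \setcounter{equation}{0}

In LGT the tetrad is a functional of the connection. On a flat metric it can differ from the fixed tetrad only by a local Lorentz rotation $\omega_{mn}[A]$. After this rotation is undone, matter couples at linear order to
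\begin{equation}
\label{bfull}
b^\rho=\frac g2\epsilon^{\rho\mu mn}\left(A_{mn\mu}-\partial_\mu\omega_{mn}[A]\right),\qquad \omega[A+\partial\lambda]=\omega[A]+\lambda .
\end{equation}
The second equation says that the tetrad transforms correctly, and it makes $b^\rho$ gauge invariant. By a completion we mean any real linear functional $\omega[A]$ with this property that is Poincar\'e covariant, conserves parity, and has a kernel rational in $q$ with no dimensionful constant. The last condition corresponds to $\delta=0$.

Let $A^\perp_{mn\mu}=P^T_\mu{}^\nu A_{mn\nu}$ and $b_\perp^\rho=\frac g2\epsilon^{\rho\mu mn}A^\perp_{mn\mu}$. Being gauge invariant, $b$ depends only on $A^\perp$. Gradient terms drop out of $\partial_\rho b^\rho$, so $P^Lb=P^Lb_\perp$.

For the transverse part we take $q$ timelike and use the spin-parity decomposition in its rest frame \cite{Sezgin}. With spatial indices $a,b,c$, the components of $A^\perp$ are
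\begin{equation}
A^\perp_{abc}:\ 0^-\oplus1^-\oplus2^-,\qquad A^\perp_{0ac}:\ 0^+\oplus1^+\oplus2^+ .
\end{equation}
Both $P^Tb$ and $P^Tb_\perp$ transform as $1^+$, which occurs exactly once, and $P^Tb_\perp$ is not identically zero. By Schur's lemma $P^Tb=fP^Tb_\perp$. The coefficient $f$ is a real, dimensionless, rational function of $q^2$ that contains no scale, so it is a constant. The identity is rational in $q$ and therefore holds for spacelike momenta too. Hence
\begin{equation}
b=\left(fP^T+P^L\right)b_\perp .
\end{equation}
In any gauge the propagator of $b_\perp$ is \eqref{bprop} evaluated at $\xi=0$. It follows that
\begin{equation}
\langle b_\rho b_\sigma\rangle=\frac{3ig^2}{2q^2}\left(\frac23f^2P^T_{\rho\sigma}+P^L_{\rho\sigma}\right),
\end{equation}
which proves \eqref{zetaf}. The choice $\omega_{mn}=\Box^{-1}\partial^\mu A_{mn\mu}$ gives $f=1$. Adding to it a multiple of $\Box^{-1}\epsilon_{mn\alpha\beta}\partial^\alpha b_\perp^\beta$ gives any other real value.

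\section*{Appendix B: Running of the Charges}
\renewcommand{\theequation}{B.\arabic{equation}} \setcounter{equation}{0}

We take the two-loop gauge terms from equations (20) and (24) of \cite{Bauer}, with no direct coupling to gauge bosons. They are derived there for $b_\mu$ equal to a gradient. This includes a constant $b_\mu$, so they are anomalous dimensions of the same currents. In that work the Higgs current is eliminated by a field redefinition, whereas we keep it as in \eqref{RG}. In our notation the gauge terms are
\begin{equation}
\frac{dk_3}{d\ell}=\frac{\alpha_3^2}{\pi^2}n_3,\qquad
\frac{dk_2}{d\ell}=\frac{9\alpha_2^2}{16\pi^2}n_2,\qquad
\frac{dk_1}{d\ell}=\frac{3\alpha_1^2}{4\pi^2}n_1 ,
\end{equation}
where $k_i(\Lambda)=0$, $\alpha_i=g_i^2/4\pi$, and $g_1$ is the hypercharge coupling. The anomaly coefficients are the following sums over generations,
\begin{align}
n_3&=\frac12\sum(c_u+c_d-2c_Q),\qquad n_2=-\frac12\sum(3c_Q+c_L),\nonumber\\
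n_1&=\sum\left(\frac43c_u+\frac13c_d-\frac16c_Q+c_e-\frac12c_L\right).
\end{align}
At $\Lambda$ they are $(n_3,n_2,n_1)=(6,6,10)$. As long as $w$ and the $n_i$ are positive, right-handed charges decrease and left-handed charges increase with $\ell$. The $n_i$ then stay below their initial values.

The standard model couplings at the two ends of the running are \cite{Buttazzo}
\begin{equation}
\begin{array}{c|cccc}
\mu & y_t & g_3 & g_2 & g_1\\ \hline
173\ \text{GeV} & 0.937 & 1.167 & 0.648 & 0.358\\
1.22\times10^{19}\ \text{GeV} & 0.383 & 0.487 & 0.506 & 0.477
\end{array}
\end{equation}
and the interval has length $\ell=38.8$. At one loop $1/\alpha_i$ is linear in $\ell$, so that
\begin{equation}
\int\alpha_i^2\,d\ell=38.8\,\alpha_i(m_t)\,\alpha_i(\Lambda)=0.0794,\ 0.0264,\ 0.0072\qquad(i=3,2,1).
\end{equation}
Replacing the $n_i$ by their initial values gives the upper bounds on $k_i$ in \eqref{numbers}.

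The integral $I$ follows from the one-loop equations
\begin{equation}
16\pi^2\frac{d\ln y_t}{d\ln\mu}=\frac92y_t^2-8g_3^2-\frac94g_2^2-\frac{17}{12}g_1^2,\qquad
16\pi^2\frac{d\ln g_i}{d\ln\mu}=\beta_ig_i^2,
\end{equation}
with $(\beta_3,\beta_2,\beta_1)=(-7,-\frac{19}6,\frac{41}6)$. Eliminating the $g_i^2$ and integrating,
\begin{equation}
\frac92I=\left[\ln y_t-\frac87\ln g_3-\frac{27}{38}\ln g_2+\frac{17}{82}\ln g_1\right]_{m_t}^{\Lambda}
=-0.895+0.999+0.176+0.059=0.339 .
\end{equation}
Equation \eqref{h0} then gives $h=0.657$ in the absence of the gauge terms.

With the gauge terms included, $dw=-9w\,dI-dK$, where $K=2k_3+k_2+\frac{17}{36}k_1$ increases from zero and stays below $0.11$. At every intermediate scale, therefore,
\begin{equation}
2e^{-9I}-0.11\leq w\leq2e^{-9I}.
\end{equation}
Integrating $dh=6w\,dI$ gives $0.657-0.050\leq h\leq0.657$, as stated in \eqref{numbers}. These bounds show that $w>0.9$ and that no fermion charge moves by more than $0.3$. Hence $w$ and the $n_i$ cannot reach zero in the interval, which justifies the positivity used above.

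At $m_t$ the common axial coupling of the light quarks is $a_0>0.94$. Below $m_t$ the gluonic term continues to act, as $da_0/d\ell=-(\alpha_3^2/\pi^2)\sum a_\psi$. The sum runs over the active quarks and is less than $5.4$. Down to $\mu^2=3$ GeV$^2$, where $\alpha_3\simeq0.33$, we have $\int\alpha_3^2\,d\ell\simeq4.6\times0.108\times0.33=0.164$. The decrease is thus less than $0.09$, and $a_0>0.85$.

\begin{thebibliography}{99}

\bibitem{Utiyama} R.~Utiyama, Phys. Rev. {\bf 101}, 1597 (1956); T.~W.~B.~Kibble, J. Math. Phys. {\bf 2}, 212 (1961).

\bibitem{Borzou2016} A.~Borzou, Class. Quantum Grav. {\bf 33}, 025008 (2016).

\bibitem{Borzou2018} A.~Borzou, arXiv:1805.09663.

\bibitem{BCM} A.~Borzou, G.~Cleaver and B.~Mirza, ``Lorentz Gauge Theory of Gravity in Electron Positron Colliders,'' arXiv:1705.07525.

\bibitem{Neville} D.~E.~Neville, Phys. Rev. D {\bf 21}, 2075 (1980).

\bibitem{KRT} V.~A.~Kosteleck\'y, N.~Russell and J.~D.~Tasson, Phys. Rev. Lett. {\bf 100}, 111102 (2008).

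\bibitem{Hunter} L.~Hunter, J.~Gordon, S.~Peck, D.~Ang and J.-F.~Lin, Science {\bf 339}, 928 (2013).

\bibitem{Clayburn} N.~B.~Clayburn et al., ``New Bounds on Exotic Long-Range Spin-Spin Interactions,'' arXiv:2607.00200.

\bibitem{Proca} J.~A.~Dror, R.~Lasenby and M.~Pospelov, Phys. Rev. Lett. {\bf 119}, 141803 (2017); A.~Hook, J.~Huang and K.~Zhou, arXiv:2609.10671.

\bibitem{Crivellin} A.~Crivellin, F.~D'Eramo and M.~Procura, Phys. Rev. Lett. {\bf 112}, 191304 (2014).

\bibitem{DEramo} F.~D'Eramo, B.~J.~Kavanagh and P.~Panci, JHEP {\bf 08}, 111 (2016), arXiv:1605.04917.

\bibitem{Bauer} M.~Bauer, M.~Neubert, S.~Renner, M.~Schnubel and A.~Thamm, JHEP {\bf 04}, 063 (2021), arXiv:2012.12272.

\bibitem{Heckel} B.~R.~Heckel et al., Phys. Rev. D {\bf 78}, 092006 (2008), arXiv:0808.2673.

\bibitem{Wu} L.~Y.~Wu, K.~Y.~Zhang, M.~Peng, J.~Gong and H.~Yan, Phys. Rev. Lett. {\bf 131}, 091002 (2023), arXiv:2302.09096.

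\bibitem{Aldaihan} S.~Aldaihan et al., arXiv:1607.06853.

\bibitem{Cahill} K.~Cahill, arXiv:2008.10381.

\bibitem{COMPASS} C.~Adolph et al. (COMPASS Collaboration), Phys. Lett. B {\bf 753}, 18 (2016), arXiv:1503.08935.

\bibitem{Asplund} M.~Asplund, N.~Grevesse, A.~J.~Sauval and P.~Scott, Annu. Rev. Astron. Astrophys. {\bf 47}, 481 (2009).

\bibitem{Allmendinger} F.~Allmendinger et al., Phys. Rev. Lett. {\bf 112}, 110801 (2014). We use equations (12) and (14) of arXiv:1312.3225.

\bibitem{Belyaev} A.~S.~Belyaev and I.~L.~Shapiro, Nucl. Phys. B {\bf 543}, 20 (1999), arXiv:hep-ph/9806313.

\bibitem{Romalis} M.~V.~Romalis, D.~Sheng, B.~Saam and T.~G.~Walker, Phys. Rev. Lett. {\bf 113}, 188901 (2014).

\bibitem{Sezgin} E.~Sezgin and P.~van~Nieuwenhuizen, Phys. Rev. D {\bf 21}, 3269 (1980).

\bibitem{Buttazzo} D.~Buttazzo et al., JHEP {\bf 12}, 089 (2013), arXiv:1307.3536.

\end{thebibliography}

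\end{document}
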